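\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Indispensable binomials without fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Binomial ideals, indispensable binomials, Markov bases.}
\subjclass[2020]{13F65, 13P10}

\begin{abstract}
Let $I$ be a binomial ideal over any field. Charalambous, Thoma and Vladoiu showed that the indispensable binomials of $I$ can be read off from any binomial generating set. We give a short proof of their criterion which uses only the definitions and divisibility of monomials. Separately, we give a short proof of their theorem on the fibers of a minimal generating set.
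\end{abstract}
\maketitle

\section*{Introduction}

Let $\K$ be a field and let $R=\K[x_1,\ldots,x_n]$ with $n\geq 1$. By a binomial we mean a polynomial $x^{\bf u}-\lambda x^{\bf v}$ with ${\bf u}\neq{\bf v}$ in $\N^n$ and $0\neq\lambda\in\K$, or a nonzero scalar multiple of one. Proportional binomials are regarded as the same binomial. An ideal $I$ generated by binomials is a {\it binomial ideal}, see \cite{ES}, and a binomial is {\it indispensable} for $I$ if it occurs in every binomial generating set of $I$. Since $R$ is noetherian, each such set contains a minimal one, so it makes no difference to consider only minimal generating sets. The notion goes back to \cite{OH1}. Its motivation comes from algebraic statistics, where binomial generating sets of toric ideals serve as Markov bases, see \cite{DS,ATY}.

The first methods for finding indispensable binomials concerned positively graded toric ideals. In \cite{OH2} they were obtained by intersecting the reduced Gr\"obner bases for all lexicographic orders, and in \cite{OV} it was shown that $n$ degree reverse lexicographic orders suffice. In \cite{CKT} they were determined from one generating set together with the order on the multidegrees. A sufficient condition for positively graded ideals generated by differences of monomials was given in \cite{KO}.

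The general case was settled by Charalambous, Thoma and Vladoiu in \cite[Theorem 3.3]{CTV}, by a criterion which refers only to the monomials of an arbitrary binomial generating set. Their proof, the only one we know in this generality, goes through the fibers of $I$, which may be infinite. One orders equivalence classes of fibers, studies the fiber formed by the monomials of $I$, and finds generators for two ideals attached to each class \cite[Theorems 1.8 and 1.12]{CTV}. One then characterizes indispensable monomials, and after them indispensable binomials, by a graph on each fiber \cite[Theorems 2.5 and 2.6]{CTV}. The criterion is deduced from these results.

In Section 1 we prove the criterion in full without any of these steps, see Theorem~\ref{main}. The whole argument consists of that proof and Lemma~\ref{split}. For necessity we split a binomial into a sum of two others, and for sufficiency we work modulo one monomial ideal. Both ideas have antecedents. The splitting appears in the proofs of \cite[Theorem 2.4]{KO} and \cite[Theorem 2.6]{CTV}, and for toric ideals it corresponds to the semiconformal decompositions of \cite{HS}, see \cite[Proposition 1.1]{CTV2}. We apply it to a monomial multiple of a generator, a device used for indispensable monomials in \cite{CKT} and \cite[Proposition 1.5]{KO}. The monomial ideal replaces a comparison of coefficients by which a fiber is computed in the proof of \cite[Theorem 3.3]{CTV}. The simplification comes from applying these ideas directly to generating sets.

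In Section 2 we recover the algorithm of \cite{CTV} and its test for generation by indispensable binomials. In Section 3, on which nothing earlier depends, we also give short proofs of \cite[Theorems 1.12 and 2.6]{CTV}, see Theorem~\ref{fibers} and Corollary~\ref{gamma}. No result from the literature on binomial ideals is used in any proof.

\section{Indispensable Binomials}

For a binomial $B=x^{\bf u}-\lambda x^{\bf v}$ we write $\supp(B)=\{x^{\bf u},x^{\bf v}\}$. The minimal monomial generating set of a monomial ideal $M$ is denoted by $G(M)$. The criterion is stated in terms of the following objects from \cite{CTV}.

\begin{definition}
Let $S$ be a binomial generating set of $I$, not necessarily minimal or finite. The ideal $M_I$ is generated by the supports of all binomials of $I$. The graph $\mathcal F(S)$ has vertex set $\bigcup_{C\in S}\supp(C)$ and, for each $C\in S$, one edge joining the two monomials of $C$. Non-proportional binomials with the same support give a multiple edge.
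\end{definition}

\begin{lemma}\label{split}
Let $B=x^{\bf u}-\lambda x^{\bf v}$ be an indispensable binomial of $I$. Then
\begin{enumerate}
\item[(i)] $B$ is not in the ideal generated by the other binomials of $I$;
\item[(ii)] $x^{\bf u},x^{\bf v}\notin I$, and no other binomial of $I$ involves $x^{\bf u}$ or $x^{\bf v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, the other binomials of $I$ would form a generating set which omits $B$.

For (ii) it is enough, by symmetry, to treat $x^{\bf u}$. Let $D=x^{\bf u}-\mu x^{\bf w}$ be any binomial of $I$ involving $x^{\bf u}$. If ${\bf w}\neq{\bf v}$, then
\[
B=(x^{\bf u}-\mu x^{\bf w})+(\mu x^{\bf w}-\lambda x^{\bf v})
\]
is a sum of two other binomials of $I$, contrary to (i). Hence ${\bf w}={\bf v}$. It follows that $x^{\bf u}\notin I$, since otherwise we could take $D=x^{\bf u}-x_1^kx^{\bf u}$ for every $k\geq1$. But $(\lambda-\mu)x^{\bf u}=\lambda D-\mu B\in I$, so $\mu=\lambda$ and $D=B$.
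\end{proof}

The equivalence of (a) and (b) below is \cite[Theorem 3.3]{CTV}. Condition (c) merely spells out (b).

\begin{theorem}\label{main}
Let $S$ be a binomial generating set of $I$ and let $B=x^{\bf u}-\lambda x^{\bf v}\in S$. The following are equivalent:
\begin{enumerate}
\item[(a)] $B$ is indispensable;
\item[(b)] $\supp(B)\subset G(M_I)$, and the subgraph of $\mathcal F(S)$ induced on $\supp(B)$ is a connected component consisting of a simple edge;
\item[(c)] neither of $x^{\bf u},x^{\bf v}$ divides the other, and neither is divisible by a monomial of an element of $S\setminus\{B\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(b)$\Leftrightarrow$(c). The vertices of $\mathcal F(S)$ generate a monomial ideal which contains $I$, and hence every monomial of every element of $I$. So they generate $M_I$. Thus the first half of (b) says that no vertex properly divides $x^{\bf u}$ or $x^{\bf v}$. The second half says that $x^{\bf u}$ and $x^{\bf v}$ occur in no other element of $S$. Together these statements are (c).

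(a)$\Rightarrow$(c). Suppose that $C=x^{\bf a}-\nu x^{\bf b}\in S$ and that $x^{\bf a}$ divides $x^{\bf u}$. The binomial $x^{{\bf u}-{\bf a}}C\in I$ involves $x^{\bf u}$, so it equals $B$ by Lemma~\ref{split}(ii). By Lemma~\ref{split}(i), $C$ is then proportional to $B$, and comparing degrees gives ${\bf a}={\bf u}$. Hence neither $x^{\bf v}$ nor a monomial of another element of $S$ divides $x^{\bf u}$. The same argument applies with ${\bf u}$ and ${\bf v}$ interchanged.

(c)$\Rightarrow$(a). The monomials which divide neither $x^{\bf u}$ nor $x^{\bf v}$ form a $\K$-basis of an ideal $P$. By (c), $P$ contains $S\setminus\{B\}$ and $x_1B,\ldots,x_nB$. Therefore
\[
I\subset \K B+P .
\]
Since $B\notin P$, any binomial generating set of $I$ has an element outside $P$, say $cB+p$ with $0\neq c\in\K$ and $p\in P$. This element has only two terms, and $p$ involves neither $x^{\bf u}$ nor $x^{\bf v}$. Hence $p=0$, and the generating set contains $cB$.
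\end{proof}

When (c) fails, the proof shows how to dispense with $B$.

\begin{example}
a) Let $I=(x^2-y^2,\ x^2y-z^2)$. The first generator satisfies (c) and is indispensable. The second is not: $x^2$ divides $x^2y$, and this gives the splitting $x^2y-z^2=y(x^2-y^2)+(y^3-z^2)$.

\noindent b) The ideal $(x-x^2)$ has no indispensable binomial, because $x$ divides $x^2$. Here the splitting is $x-x^2=(x-x^3)+(x^3-x^2)$.

\noindent c) Let $I=(x^2-y^2,\ z-t,\ z-2t)\subset\Q[x,y,z,t]$. The last two generators form a double edge. They put $z$ and $t$ in $I$, so that $z-t=(z-z^2)+(z^2-t)$ is a sum of two other binomials of $I$, and similarly for $z-2t$. The only indispensable binomial is $x^2-y^2$.
\end{example}

\begin{remark}
Theorem~\ref{main} remains true if monomials are also counted as binomials, as in \cite{ES}, and are drawn as loops in $\mathcal F(S)$. A monomial $m\in I$ then fails (b), and it is not indispensable because $m=(m-x_1m)+x_1m$. For $B$ with two terms the proofs are unchanged, once we note that the generator $C$ in (a)$\Rightarrow$(c) cannot be a monomial, since $x^{\bf u}\notin I$.
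\end{remark}

\section{Computing indispensable binomials}

Every indispensable binomial belongs to $S$, so Theorem~\ref{main} finds all of them. Condition (c) yields the following form of \cite[Algorithm 1]{CTV}. It performs at most $2s(2s-1)$ divisibility tests, that is, $O(s^2n)$ comparisons of exponents.

\begin{algorithm}[h]
\caption{The indispensable binomials of a binomial ideal}
\begin{algorithmic}[1]
\REQUIRE Pairwise non-proportional binomials $B_1,\ldots,B_s$.
\ENSURE The indispensable binomials of $(B_1,\ldots,B_s)$.
\STATE List the monomials of $B_1,\ldots,B_s$, with repetitions, as $m_1,\ldots,m_{2s}$.
\STATE Mark $m_k$ if $m_l$ divides $m_k$ for some $l\neq k$.
\STATE Return those $B_i$ for which both monomials are unmarked.
\end{algorithmic}
\end{algorithm}

\begin{corollary}[{\cite[Corollary 3.6]{CTV}}]
Let $S$ be a minimal binomial generating set of $I$ with $s$ elements. Then the indispensable binomials generate $I$ if and only if $|G(M_I)|=2s$.
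\end{corollary}

\begin{proof}
By minimality of $S$, the indispensable binomials generate $I$ exactly when every element of $S$ is indispensable. By Theorem~\ref{main} this means that no entry of the list $m_1,\ldots,m_{2s}$ divides another entry. Since the list generates $M_I$, this is the condition $|G(M_I)|=2s$.
\end{proof}

\section{Fibers and Generating Sets}

Write ${\bf u}\sim{\bf v}$ if $x^{\bf u}-\lambda x^{\bf v}\in I$ for some $\lambda\neq0$. This is an equivalence relation on $\N^n$, and it is preserved by translations. The {\it fiber} of $x^{\bf u}$ is $F_{\bf u}=\{x^{\bf v}:\ {\bf v}\sim{\bf u}\}$, so that $x^{\bf t}F_{\bf u}\subset F_{{\bf t}+{\bf u}}$. For a binomial $B\in I$, the fiber containing $\supp(B)$ is denoted by $F_B$. The next definitions are those of \cite{CTV}; for lattice ideals they come from \cite{CTV3}.

\begin{definition}
The relation ``$x^{\bf t}F\subset F'$ for some ${\bf t}\in\N^n$'' is a preorder on the fibers. Let $\overline F$ be the class of $F$ under the associated equivalence relation, and let $\leq$ be the induced partial order on the classes. The ideals $I_{<\overline F}$ and $I_{\leq\overline F}$ are generated by the binomials $B\in I$ with $\overline{F_B}<\overline F$ and with $\overline{F_B}\leq\overline F$, respectively. We call $F$ a {\it Markov fiber} if $\overline F=\overline{F_C}$ for an element $C$ of some minimal binomial generating set.
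\end{definition}

By \cite[Proposition 2.4]{DMM}, the fibers are the degrees of a grading of $R$ for which $I$ is homogeneous. The proof below is the usual argument of taking a homogeneous component, written out for this grading. It needs neither chains of monomials nor a separate case for ideals which contain monomials.

\begin{theorem}[{\cite[Theorem 1.12]{CTV}}]\label{fibers}
For every binomial generating set $S$ of $I$ and every fiber $F$,
\[
I_{<\overline F}=(C\in S:\ \overline{F_C}<\overline F),\qquad
I_{\leq\overline F}=(C\in S:\ \overline{F_C}\leq\overline F).
\]
If $S$ is minimal, then $\{\overline{F_C}:\ C\in S\}=\{\overline F:\ I_{<\overline F}\neq I_{\leq\overline F}\}$. In particular this set depends only on $I$, and $F$ is a Markov fiber if and only if $I_{<\overline F}\neq I_{\leq\overline F}$.
\end{theorem}

\begin{proof}
Write a binomial $B\in I$ as $\sum_j c_jx^{{\bf t}_j}C_j$ with $c_j\in\K$ and $C_j\in S$. The two monomials of each summand lie in a single fiber. Delete from both sides all terms whose monomials are outside $F_B$. This leaves $B$ unchanged and keeps exactly the summands with $x^{{\bf t}_j}F_{C_j}\subset F_B$. Hence $B\in(C\in S:\ \overline{F_C}\leq\overline{F_B})$, and both formulas follow by transitivity.

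If $S$ is minimal, distinct subsets of $S$ generate distinct ideals. So $I_{<\overline F}\neq I_{\leq\overline F}$ exactly when $\overline{F_C}=\overline F$ for some $C\in S$.
\end{proof}

Minimality is needed for the invariance, as the generating sets $\{x-y\}$ and $\{x-y,\ x^2-xy\}$ of the same ideal show.

Finally, let $\Gamma_F$ be the graph on a fiber $F$ whose edges are the supports of those binomials of $I_{<\overline F}$ which are supported in $F$.

\begin{corollary}[{\cite[Theorem 2.6]{CTV}}]\label{gamma}
A binomial $B\in I$ is indispensable if and only if $\Gamma_{F_B}$ has two vertices and no edge.
\end{corollary}

\begin{proof}
Put $F=F_B$. If $B$ is indispensable, then by Lemma~\ref{split}(ii) we have $F=\supp(B)$, and $B$ is the only binomial of $I$ with this support. By Lemma~\ref{split}(i), $B\notin I_{<\overline F}$. So $\Gamma_F$ has no edge.

Conversely, let $F=\supp(B)$ and $B\notin I_{<\overline F}$. By Theorem~\ref{fibers}, every binomial generating set contains some $C$ with $\overline{F_C}=\overline F$, say $x^{\bf t}F\subset F_C$ and $x^{\bf s}F_C\subset F$. Then $x^{{\bf s}+{\bf t}}F\subset F$, and as $F$ is finite, ${\bf s}={\bf t}={\bf 0}$. Thus $\supp(C)=\supp(B)$. If $C$ were not proportional to $B$, both monomials of $B$ would lie in $I$, and $F$ would contain all their monomial multiples. This is impossible, so $B$ is indispensable.
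\end{proof}

\end{document}
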